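\documentclass[letterpaper,10pt]{article}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition}{Definition}

\title{Strong clique immersions in quasi-line graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lescure and Meyniel conjectured that every graph contains a strong immersion of $K_\chi$. This would give a clique immersion of order $\lceil n/\alpha\rceil$ in every $n$-vertex graph, a statement that is itself open for each $\alpha\geq 3$. We prove that every quasi-line graph contains a strong immersion of $K_{\lceil n/\alpha\rceil}$.

We also prove the full conjecture for compositions of linear interval strips, one of the two classes in the Chudnovsky--Seymour description of quasi-line graphs. This reduces the quasi-line case of the conjecture to circular interval graphs with $\chi>\lceil n/\alpha\rceil$.
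\end{abstract}

\section{Introduction}

All graphs are finite and simple. Multigraphs may have parallel edges but no loops. A graph is {\em quasi-line} if the neighbourhood of each vertex is the union of two cliques. These graphs include the line graphs of multigraphs and the proper circular-arc graphs, and their structure was determined by Chudnovsky and Seymour \cite{cs}.

An {\em immersion} of a graph $F$ in a graph $G$ maps the vertices of $F$ to distinct vertices of $G$, called {\em terminals}, and the edges of $F$ to edge-disjoint paths between the corresponding terminals. It is {\em strong} if no terminal is an internal vertex of one of these paths. We may use trails in place of paths, since a trail can always be shortened. In particular, strong immersion is transitive.

\subsection{Immersions, $\chi$, and $\alpha$}

The following is the immersion analogue of Hadwiger's conjecture. Abu-Khzam and Langston \cite{al} proposed the version in which the immersion need not be strong.

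\begin{conjecture}[Lescure and Meyniel \cite{lm}]\label{con:chi}
Every graph $G$ contains a strong immersion of $K_{\chi(G)}$.
\end{conjecture}

Since $\chi(G)\geq |V(G)|/\alpha(G)$, it implies a second conjecture, studied by Bustamante, Quiroz, Stein, and Zamora \cite{bqsz}.

\begin{conjecture}\label{con:alpha}
Every graph $G$ on $n$ vertices contains an immersion of $K_{\lceil n/\alpha(G)\rceil}$.
\end{conjecture}

For $\alpha\geq 3$ they found clique immersions of order about $n/(2.25\alpha)$. For $\alpha=2$, Dahlke \cite{dahlke} recently found an immersion of $K_\chi$, and Deng and Wu \cite{dw} made it strong. By contrast, a counterexample to Hadwiger's conjecture with $\alpha=2$ has been announced \cite{openai}.

For line graphs of simple graphs, Conjecture \ref{con:chi} follows from a theorem of Thomassen \cite{thomassen}. Guyer and McDonald \cite{gm} and Jim\'enez, Quiroz, and Thraves Caro \cite{jqt} dealt with multigraphs in which all edges have the same multiplicity. More is known about minors: Reed and Seymour \cite{rs} proved Hadwiger's conjecture for line graphs of multigraphs, and Chudnovsky and Fradkin \cite{cf} proved it for quasi-line graphs.

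We prove Conjecture \ref{con:alpha}, with strong immersions, for all quasi-line graphs.

\begin{theorem}\label{thm:alpha}
Every quasi-line graph $G$ on $n$ vertices contains a strong immersion of $K_{\lceil n/\alpha(G)\rceil}$.
\end{theorem}

Disjoint unions of cliques show that this is best possible for every $n$ and $\alpha$. Up to two standard reductions, a quasi-line graph is a composition of linear interval strips or a circular interval graph; we define these in Sections \ref{sec:strips} and \ref{sec:circular}. For the first class we prove Conjecture \ref{con:chi}.

\begin{theorem}\label{thm:chi}
Every composition $G$ of linear interval strips contains a strong immersion of $K_{\chi(G)}$.
\end{theorem}

We do not prove Conjecture \ref{con:chi} for the second class. What remains of the quasi-line case is the following.

\begin{corollary}\label{cor:rest}
If some quasi-line graph violates Conjecture \ref{con:chi}, then so does a circular interval graph $G$ with $\chi(G)>\lceil |V(G)|/\alpha(G)\rceil$.
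\end{corollary}

\subsection{Overview}

Throughout, $k$ is a positive integer and we look for a strong immersion of $K_{k+1}$. We build one from each of three obstructions to a $k$-colouring.

The first is the line graph of a multigraph with an odd number $n$ of vertices and more than $k(n-1)/2$ edges. In Section \ref{sec:line} we use a Gomory--Hu tree to find the terminals in such a graph, and a flow to join them. The second is a clique of size $k$ in a critical graph. In Section \ref{sec:clique} we show that if the clique is attached to the rest of the graph in a simple way, then some vertex can serve as the last terminal. In Section \ref{sec:strips} we show that these two obstructions account for all compositions of linear interval strips, which proves Theorem \ref{thm:chi}.

The third obstruction is a circular interval graph with more than $k\alpha$ vertices. In Section \ref{sec:circular} we shorten its circle repeatedly until it becomes a clique, and then we prove Theorem \ref{thm:alpha}.

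\section{Line graphs of dense multigraphs}\label{sec:line}

In a multigraph $H$, let $\mu(u,v)$ be the number of edges joining $u$ and $v$, and let $\lambda(u,v)$ be the maximum number of edge-disjoint paths between them. We write $e(U)$ for the number of edges with both ends in $U$, and $e(U,W)$ for the number of edges between disjoint sets $U$ and $W$. The line graph $L(H)$ is simple, so two parallel edges of $H$ are joined in $L(H)$ only once.

Each step of a trail in $L(H)$ goes from one edge of $H$ to another, and takes place {\em at} a common end of the two. When they are parallel we record which end is meant. The trail {\em crosses} an edge of $H$ whenever it enters that edge at one end and leaves it at the other.

\begin{definition}
A strong immersion of $K_{k+1}$ in $L(H)$, given by trails, is {\em light} if every nonterminal is crossed at most $k/2$ times in total.
\end{definition}

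This condition is needed only for the induction in the next theorem.

\begin{theorem}\label{thm:overfull}
If a multigraph $H$ has an odd number $n$ of vertices and more than $k(n-1)/2$ edges, then $L(H)$ contains a light immersion of $K_{k+1}$.
\end{theorem}

\subsection{Choosing the terminals}

We call $H$ {\em minimally dense} if it has $n\geq 3$ vertices and more than $k(n-1)/2$ edges, while $e(U)\leq k(|U|-1)/2$ for every nonempty proper subset $U$ of $V(H)$. Here $n$ may be even. In such a multigraph all multiplicities are at most $k/2$, and all degrees exceed $k/2$.

Our terminals will be some edges at one vertex together with a class of parallel edges. A similar configuration gives the clique minors in \cite{rs}. We find it by a count related to Mader's bound \cite{mader} for graphs of small local edge-connectivity.

\begin{lemma}\label{lem:triple}
A minimally dense multigraph $H$ has distinct vertices $x,y,z$ such that $\lambda(z,x)+\mu(x,y)\geq k+1$.
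\end{lemma}

\begin{proof}
Take a Gomory--Hu tree of $H$ \cite{gh}. This is a tree $T$ on $V(H)$ such that for each edge $f=uv$ of $T$, exactly $\lambda(u,v)$ edges of $H$ join the two components of $T-f$. Write $\lambda(f)=\lambda(u,v)$ and $\mu(f)=\mu(u,v)$.

Suppose $T$ has a leaf $y$ whose neighbour $x$ has exactly one other neighbour $z$. Then $\lambda(z,x)+\mu(x,y)$ is the number of edges of $H$ meeting $\{x,y\}$. At most $k(n-3)/2$ edges miss $\{x,y\}$, so this number exceeds $k$.

Otherwise, by considering the end of a longest path, we find two leaves $a,b$ with a common neighbour $v$. We claim that $E(T)$ can be partitioned into stars with at least two edges each. Recall that a connected graph with an even number of edges decomposes into two-edge paths. If $|E(T)|$ is even, apply this to $T$. If it is odd, apply it to $T-a$ and add $av$ to the path containing $bv$, whose centre is $v$.

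By permuting each star cyclically we get a permutation $\sigma$ of $E(T)$ such that $f$ and $\sigma(f)$ always share exactly one end. An edge of $H$ whose ends are adjacent in $T$ contributes one to each of $\sum_f\lambda(f)$ and $\sum_f\mu(f)$. Any other edge of $H$ contributes at least two to the first sum. Hence
$$\sum_{f\in E(T)}\bigl(\lambda(f)+\mu(\sigma(f))\bigr)\geq 2|E(H)|>k(n-1),$$
and one of the $n-1$ terms exceeds $k$.
\end{proof}

\subsection{Joining the terminals}

We need paths in $H$ that leave some spare edges at each vertex.

\begin{lemma}\label{lem:paths}
Let $H,x,y,z$ be as in Lemma \ref{lem:triple}, and let $c=\mu(x,y)$. There are $k+1-c$ edge-disjoint paths from $z$ to $\{x,y\}$ such that each vertex $u\notin\{x,y,z\}$ lies on at most $d(u)-c$ of them.
\end{lemma}

\begin{proof}
Give each edge capacity one and each $u\notin\{x,y,z\}$ capacity $d(u)-c$, which is positive because $d(u)>k/2\geq c$. By the max-flow min-cut theorem, it is enough to show that
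$$e(W,W')+\sum_{u\in R}(d(u)-c)\geq k+1-c$$
whenever $W,R,W'$ partition $V(H)$ with $z\in W$ and $x,y\in W'$. If $R$ is empty, the left side is at least $\lambda(z,x)\geq k+1-c$. If $|R|=p\geq 1$, then
$$e(W,W')+\sum_{u\in R}d(u)\geq |E(H)|-e(W)-e(W')>\frac{k(p+1)}2.$$
So the left side exceeds $k-c+(p-1)(k/2-c)$, which is at least $k-c$.
\end{proof}

\begin{lemma}\label{lem:dense}
If $H$ is minimally dense, then $L(H)$ contains a light immersion of $K_{k+1}$.
\end{lemma}

\begin{proof}
Take the paths of Lemma \ref{lem:paths}, directed away from $z$ and stopped on first reaching $\{x,y\}$. The terminals are their $k+1-c$ first edges and the edges $t_1,\ldots,t_c$ between $x$ and $y$. Each of these two sets is a clique in $L(H)$, so we need only join one set to the other.

We construct a digraph $D$ on vertex set $E(H)$. Suppose $u\notin\{x,y,z\}$ lies on $r\geq 1$ of the paths. Let $I_u$ and $O_u$ be the sets of path edges entering and leaving $u$. We add the following arcs {\em at} $u$.
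\begin{itemize}
\item If $r\geq c$, we add a simple $c$-regular bipartite graph directed from $I_u$ to $O_u$.
\item If $r<c$, we choose a set $F_u$ of $c-r$ edges at $u$ lying on none of the paths. This is possible since $d(u)-2r\geq c-r$. We add all arcs from $I_u$ to $O_u\cup F_u$, and all arcs from $F_u$ to $O_u$.
\end{itemize}
Among the arcs at $u$, exactly $c$ leave each member of $I_u$ and exactly $c$ enter each member of $O_u$. Each member of $F_u$ has $r$ incoming and $r$ outgoing arcs at $u$.

Suppose two arcs join the same pair $e,f$. Then $e$ and $f$ are parallel, neither of their ends is in $\{x,y,z\}$, and there is one arc at each end. At least one of them, say $e$, is a path edge. The arcs incident with $e$ are incoming at one end of $e$ and outgoing at the other, so our two arcs have opposite directions. We delete both, and do so for every such pair. Now distinct arcs of $D$ correspond to distinct edges of $L(H)$.

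On a path with at least two edges, the first edge has outdegree $c$ and indegree zero in $D$, and the last edge has indegree $c$ and outdegree zero. The edge of a one-edge path is isolated in $D$, as is each $t_j$. Every other vertex of $D$ has equal indegree and outdegree. At each of these we pair incoming arcs with outgoing arcs, pairing arcs at the same end as often as possible.

By following the pairings we obtain edge-disjoint trails such that $c$ start at each first edge and $c$ finish at each last edge. For a one-edge path we take $c$ trails of length zero. These trails form the edges of a $c$-regular bipartite multigraph between first edges and last edges. By K\H{o}nig's theorem it has a proper edge colouring with colours $1,\ldots,c$. Extend each trail of colour $j$ by a step to $t_j$, taken at $x$ or $y$. These steps are distinct, and every first edge is now joined to every $t_j$. No trail passes through a terminal, or uses an edge within one of our two cliques of terminals.

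Finally, a path edge is crossed at most $c$ times. For any other nonterminal, the number of crossings is the absolute difference between its numbers of incoming and outgoing arcs at one end, which is also at most $c$. Since $c\leq k/2$, the immersion is light.
\end{proof}

\subsection{Large multiplicities}

\begin{proof}[Proof of Theorem \ref{thm:overfull}]
We use induction on $n$. We may assume that $L(H)$ has no clique of size $k+1$, so $n\geq 5$. Suppose all multiplicities are at most $k/2$. Then a minimal nonempty set $U$ with $e(U)>k(|U|-1)/2$ has at least three vertices, and Lemma \ref{lem:dense} applies to $H[U]$.

So let $M$ be the set of edges between two vertices $x$ and $z$, where $|M|>k/2$. Let $X$ and $Z$ be the sets of remaining edges at $x$ and at $z$, and put
$$r=\max\{0,\ |M|+|X|+|Z|-k\}.$$
Since $M\cup X$ and $M\cup Z$ are cliques, $r\leq |X|\leq k-|M|<k/2$.

Call $vx\in X$ and $zw\in Z$ {\em compatible} if $v\neq w$. If $X'\subseteq X$ and $Z'\subseteq Z$ have no compatible pair between them, then $M\cup X'\cup Z'$ is a clique, so $|X'|+|Z'|\leq k-|M|$. K\H{o}nig's matching theorem therefore gives $r$ disjoint compatible pairs. Construct $H'$ from $H-x-z$ by adding an edge $vw$ for each such pair; we call $vx$ and $zw$ its {\em halves}. As $|E(H')|\geq |E(H)|-k$, by induction $L(H')$ has a light immersion of $K_{k+1}$.

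We transfer it to $L(H)$. In each step involving a new edge, replace that edge by its half at the vertex where the step takes place. Distinct steps remain distinct. If the new edge is a terminal, then at least $k/2$ of its $k$ trails now end at the same half, and we make that half the terminal.

For each new edge, terminal or not, at most $k/2$ connections between its halves are missing. We supply them by paths $vx,m,zw$ in $L(H)$, using a different $m\in M$ for each connection. These paths are edge-disjoint from one another and from the old steps, and no terminal becomes internal to a trail. Each half is crossed at most $k/2$ times and each member of $M$ at most $r$ times, so the result is light.
\end{proof}

\section{Extending a clique by one terminal}\label{sec:clique}

Let $Q$ be a clique in a graph $G$. For $q\in Q$ put $Y_q=N(q)\setminus Q$, and call $q$ {\em simple} if $Y_q$ is a clique. The next lemma applies to arbitrary graphs. Its proof adapts the classical recolouring argument showing that critical graphs have no small edge cuts.

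\begin{lemma}\label{lem:clique}
Suppose $G$ is not $k$-colourable, but each of its proper induced subgraphs is. Let $Q$ be a clique of size $k$ satisfying one of the following conditions.
\begin{enumerate}
\item[(a)] Every vertex of $Q$ is simple.
\item[(b)] There are distinct simple vertices $s,t\in Q$ such that $G-st$ is $k$-colourable and $Y_q\subseteq Y_s\cup Y_t$ for every $q\in Q$.
\end{enumerate}
Then $G$ contains a strong immersion of $K_{k+1}$.
\end{lemma}

\begin{proof}
Since $G$ has minimum degree at least $k$, every $Y_q$ is nonempty. For $W\subseteq V(G)\setminus Q$, let $\partial(W)$ be the number of edges of $G-Q$ leaving $W$, and let $Q(W)$ be the set of vertices of $Q$ with a neighbour in $W$. Put $f(W)=\partial(W)+|Q(W)|$, and call $W$ {\em deficient} if $f(W)<k$.

Suppose some $v\notin Q$ lies in no deficient set. Delete the edges within $Q$, direct the other edges meeting $Q$ towards $Q$, and add an arc from each vertex of $Q$ to a new sink. A cut separating $v$ from the sink, whose source side meets $V(G)\setminus Q$ in $W$, has size at least $f(W)\geq k$. By Menger's theorem there are edge-disjoint paths from $v$ to the $k$ vertices of $Q$, with no internal vertex in $Q$. These give the immersion.

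So assume the deficient sets cover $V(G)\setminus Q$. We will obtain a contradiction by $k$-colouring $G$. For any sets $A,B$ we have
$$f(A\setminus B)+f(B\setminus A)\leq f(A)+f(B),$$
since this holds for the cut function $\partial$ and since $Q(\cdot)$ is monotone. If $A$ and $B$ are deficient, then so is one of $A\setminus B$ and $B\setminus A$. A cover by deficient sets of minimum total size is therefore a partition. Call its members {\em parts}.

An {\em assignment} is a map $\phi:V(G)\to\{1,\ldots,k\}$ that is a proper colouring on $Q$ and on each part. A {\em conflict} is a monochromatic edge. It is {\em mild} if it has the colour of a simple vertex $q\in Q$, and has an end in a part that does not contain all of $Y_q$. Note that a conflict between two different parts is mild whenever it has the colour of a simple vertex.

\medskip
\noindent{\bf Claim.} {\em There is an assignment in which every conflict is mild.}
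\smallskip

Suppose (a) holds, and fix a colouring of $Q$. For each part $W$ we have $Q(W)\neq Q$, so $G[W\cup Q(W)]$ is $k$-colourable. After permuting colours, its colouring agrees with the fixed one on $Q(W)$. In the resulting assignment every conflict joins two different parts, so it is mild.

Suppose (b) holds, and take a $k$-colouring of $G-st$. Then $s$ and $t$ have the same colour $\gamma$, and some colour $\delta$ is absent from $Q$. If no part contains $Y_t$, recolouring $t$ with $\delta$ gives the desired assignment. The same argument applies to $s$. So assume that $Y_t\subseteq W$ and $Y_s\subseteq W'$ for parts $W$ and $W'$. These parts are different, since otherwise $Q(W)=Q$. Exchange $\gamma$ and $\delta$ on $W\cup\{t\}$. Every conflict now joins $W$ to another part and has the colour of $s$ or of $t$. This proves the claim.

\medskip
Choose such an assignment $\phi$ with as few conflicts as possible, and suppose there is a conflict. Let it have colour $\gamma=\phi(q)$ and an end in the part $W$, where $q$ is simple and $Y_q\not\subseteq W$. Fix $y\in Y_q\setminus W$. Each edge $uv$ of $G-Q$ with $u\in W$ and $v\notin W$ {\em forbids} at most one colour:
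\begin{itemize}
\item if $v=y$, $u\in Y_q$, and $\phi(u)\neq\gamma$, it forbids $\phi(u)$;
\item otherwise, if one end has colour $\gamma$, it forbids the colour of the other end.
\end{itemize}
In either case, if one end has colour $\gamma$ then the colour of the other end is forbidden. Since $Y_q$ is a clique, every colour other than $\gamma$ on $Y_q\cap W$ is forbidden too.

There are $k-|Q(W)|>\partial(W)$ colours on $Q\setminus Q(W)$, so one of them, say $\beta$, is not forbidden. We have $\beta\neq\gamma$, because either our conflict lies in $G-Q$ and forbids $\gamma$, or it joins $W$ to $q$ and $q\in Q(W)$.

Exchange $\beta$ and $\gamma$ on $W$. By the choice of $\beta$, no edge from $W$ to another part is now a conflict in either colour. The vertex of $Q$ coloured $\beta$ has no neighbour in $W$, and $q$ has no neighbour in $W$ that is now coloured $\gamma$. We have removed a conflict and created none, contrary to the choice of $\phi$. Hence $\phi$ is a proper $k$-colouring of $G$, a contradiction.
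\end{proof}

\section{Compositions of linear interval strips}\label{sec:strips}

For us a {\em strip} $(S,X,Y)$ is a graph $S$ with two specified, possibly empty, cliques $X$ and $Y$, its {\em ends}. To {\em compose} disjoint strips, we divide their ends into groups and make the union of each group a clique, called a {\em hub}. Both ends of a strip may belong to the same group.

A strip is a {\em linear interval strip} if $V(S)$ can be ordered so that $X$ is an initial segment, $Y$ is a final segment, and any two adjacent vertices form a clique together with all vertices between them. In this case $S$ is perfect.

Call a strip {\em trivial} if $X=Y=V(S)$ is a single vertex, and {\em proper} if $X\cap Y=\emptyset$. If a vertex lies in both ends of a linear interval strip, its closed neighbourhood is the union of the corresponding hubs, so it can be moved to a trivial strip of its own. We therefore assume that every strip is trivial or proper.

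A {\em line strip} is a proper strip whose edges are covered by $X$, $Y$, and some further cliques, with each vertex in at most two of all these cliques. A composition of line strips and trivial strips is a line graph $L(H)$. Indeed, the vertices of $H$ are the hubs, the further cliques, and enough singletons to put each vertex in exactly two cliques. The degrees in $H$ are the sizes of these cliques.

We use two results on line graphs. The first is due to Edmonds \cite{edmonds}. The second is the Goldberg--Seymour conjecture, proved by Chen, Jing, and Zang \cite{cjz}; it is not needed for Theorem \ref{thm:alpha}.

\begin{theorem}\label{thm:edmonds}
For any multigraph $H$, the fractional chromatic number $\chi_f(L(H))$ is the maximum of $\Delta(H)$ and the numbers $2e(U)/(|U|-1)$, where $U\subseteq V(H)$ has odd size at least three.
\end{theorem}

\begin{theorem}\label{thm:gs}
For any multigraph $H$, $\chi(L(H))\leq\max\{\Delta(H)+1,\lceil\chi_f(L(H))\rceil\}$.
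\end{theorem}

\subsection{Overlaps}

We regard a {\em fractional $k$-colouring} as a random stable set containing each vertex with probability $1/k$. One exists if and only if $\chi_f\leq k$. Its {\em overlap} on a proper strip $(S,X,Y)$ is $k$ times the probability that it meets both $X$ and $Y$. For an ordinary $k$-colouring, viewed as a uniformly random colour class, this is the number of colours common to $X$ and $Y$. King and Reed \cite{kr13} also used this quantity to pass between strips and multigraphs.

\begin{lemma}\label{lem:replace}
In a composition $G$, replace a proper strip $S$ by a proper strip $S'$ with ends of the same sizes, and call the result $G'$. Suppose $G$ has a fractional $k$-colouring with overlap $\rho$ on $S$, and $S'$ has one with overlap $\rho$. Then $G'$ has a fractional $k$-colouring. The same holds for ordinary $k$-colourings.
\end{lemma}

\begin{proof}
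Classify stable sets into four types according to which ends of the strip they meet. The probabilities of the types are determined by $\rho$ and the sizes of the ends. Sample the stable set of $G$, and replace its part in $S$ by the random stable set of $S'$, conditioned on having the same type. This is a fractional $k$-colouring of $G'$. For ordinary colourings, permute the colours on $S'$ so that its ends receive the same colour sets as the ends of $S$.
\end{proof}

\begin{lemma}\label{lem:overlap}
Let $(S,X,Y)$ be a proper linear interval strip with $\omega(S)\leq k$. There are integers $r_0\leq r_1$ with the following properties.
\begin{enumerate}
\item The overlaps of fractional $k$-colourings of $S$ form the interval $[r_0,r_1]$, and each integer in it is the overlap of a $k$-colouring.
\item $S$ has spanning subgraphs $S^+$ and $S^-$ that are line strips with ends $X,Y$, such that every fractional $k$-colouring of $S^+$ has overlap at most $r_1$, and every fractional $k$-colouring of $S^-$ has overlap at least $r_0$.
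\end{enumerate}
\end{lemma}

\begin{proof}
Number the vertices $1,\ldots,n$ in order, and put $p=|X|$ and $q=|Y|$. Given a fractional $k$-colouring, let $z(v)$ be $k$ times the probability that the stable set contains $v$ and meets $X$. Writing $z(I)=\sum_{v\in I}z(v)$, the overlap is $z(Y)$. For every interval $I$ of consecutive vertices,
\begin{align*}
z(I)&\leq |I|, \tag{U1}\\
z(I)&\leq p \quad\text{if $I$ is a clique}, \tag{U2}\\
z(I)&\geq 0, \tag{L1}\\
z(I)&\geq |I|-(k-p) \quad\text{if $I$ is a clique}, \tag{L2}\\
z(I)&\geq |I| \quad\text{if $I\subseteq X$}. \tag{L3}
\end{align*}
Conversely, let $z$ be an integer solution. Since $S$ is perfect, we can colour the vertices with $z(v)=1$ using $p$ colours, all of which appear on $X$, and the remaining vertices using $k-p$ other colours. This colouring has overlap $z(Y)$.

In the variables $s_i=z(\{1,\ldots,i\})$, for $0\leq i\leq n$, our inequalities are difference constraints. Represent an upper bound $b$ on $z(\{i+1,\ldots,j\})$ by a {\em forward} arc from $i$ to $j$ of length $b$, and a lower bound $b$ by a {\em backward} arc from $j$ to $i$ of length $-b$. The system is feasible because $S$ is $k$-colourable. The maximum $r_1$ of $z(Y)$ is the distance from $n-q$ to $n$, and the minimum $r_0$ is the negative of the distance from $n$ to $n-q$. Both are integers. Fixing $z(Y)$ at an integer in $[r_0,r_1]$ leaves a feasible system of integer difference constraints, which has an integer solution. Together with convexity, this proves (1).

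For (2), take a shortest walk from $n-q$ to $n$, or from $n$ to $n-q$. Subject to this, minimize the total size of the intervals belonging to its arcs. We claim that no forward arc is followed by a backward arc. Suppose one is, and let their intervals be $I$ and $J$ respectively. These have the same last vertex. In each case below we reduce the total size without increasing the length.
\begin{itemize}
\item If the forward arc has type (U1) or the backward arc has type (L1), remove the last vertex from both intervals. Discard any arc whose interval becomes empty.
\item If the types are (U2) and (L3), then $I\subseteq X$, so $|I|\leq p$. Change the forward arc to type (U1) and apply the previous case.
\item If the types are (U2) and (L2), the two arcs have total length $k-|J|$. If $I\subseteq J$, replace them by the (L1) arc on $J\setminus I$, or by nothing if $I=J$. Otherwise replace them by the (U1) arc on $I\setminus J$, of length $|I|-|J|\leq k-|J|$.
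\end{itemize}

Thus the walk moves backward and then forward. Its backward intervals are pairwise disjoint, and so are its forward intervals. Since it starts or finishes at $n-q$, one of these two families avoids $Y$.

Keep only the edges of $S$ within $X$, within $Y$, within an interval of a (U2) arc of the walk, or within $J\setminus X$ for an interval $J$ of an (L2) arc of the walk. Each vertex lies in at most two of these cliques, so we have a line strip. Every inequality on the walk holds for its fractional $k$-colourings; for (L2), use the clique $J\setminus X$ and the fact that $z=1$ on $X$. Adding these inequalities gives $z(Y)\leq r_1$ for the first walk and $z(Y)\geq r_0$ for the second.
\end{proof}

\subsection{The case $\chi_f>k$}

The reduction to a line graph in the next proof can also be obtained from Chudnovsky and Seymour's description of the stable set polytope of these graphs \cite{cs,eosv}.

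\begin{lemma}\label{lem:fractional}
If $G$ is a composition of linear interval strips and $\chi_f(G)>k$, then $G$ contains a strong immersion of $K_{k+1}$.
\end{lemma}

\begin{proof}
We may assume $\omega(G)\leq k$. We replace the proper strips one at a time by line strips that they contain, keeping $\chi_f>k$.

Let $(S,X,Y)$ be the next strip. Consider the current composition with $S$ replaced by the disjoint union of the cliques $X$ and $Y$, and let $J$ be the set of overlaps on this strip of its fractional $k$-colourings. The set $J$ is convex, and it is disjoint from $[r_0,r_1]$ by Lemma \ref{lem:replace}. If $J$ is empty or lies above $r_1$, replace $S$ by $S^+$. Otherwise $J$ lies below $r_0$, and we replace $S$ by $S^-$. A fractional $k$-colouring of the new composition would have its overlap in $J$, so by Lemma \ref{lem:overlap} there is none.

We arrive at a subgraph $L(H)$ of $G$ with $\chi_f(L(H))>k$ and $\Delta(H)\leq k$. By Theorem \ref{thm:edmonds} some odd set $U$ has $e(U)>k(|U|-1)/2$. Now apply Theorem \ref{thm:overfull} to $H[U]$.
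\end{proof}

\subsection{The case $\chi_f\leq k$}

\begin{lemma}\label{lem:round}
Let $G$ be a composition of linear interval strips with $\chi_f(G)\leq k$. If every hub and every clique of every strip has fewer than $k$ vertices, then $G$ is $k$-colourable.
\end{lemma}

\begin{proof}
Let $(S,X,Y)$ be a proper strip, with $p=|X|$, $q=|Y|$, and $r_0,r_1$ as in Lemma \ref{lem:overlap}. We construct a line strip $S'$ with ends $X,Y$ whose further cliques have size less than $k$, and whose $k$-colourings have exactly the overlaps $r_0,\ldots,r_1$. Since $S$ is perfect, it has a $(k-1)$-colouring $\psi$.

If $r_1=0$, then $X$ and $Y$ share no colour under $\psi$, so $p+q<k$. We let $S'$ be a clique on $X\cup Y$.

Suppose $r_1\geq 1$. If $\psi$ has overlap zero, then $r_0=0$. If it has positive overlap, we can lower the overlap by giving a vertex of $X$ the unused colour. In either case $r_0<r_1\leq\min\{p,q\}$. Partition $Y$ into $Y_0$ and $Y_1$ with $|Y_1|=r_1$, and take a set $C$ of $k-p-q+r_0$ new vertices. This number is nonnegative, since a colouring with overlap $r_0$ uses $p+q-r_0$ colours on $X\cup Y$. Let the further cliques of $S'$ be $X\cup Y_0\cup C$ and $Y_1\cup C$. Their sizes are
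$$k-(r_1-r_0)<k\qquad\text{and}\qquad k-(p+q-r_0-r_1)<k.$$
In a $k$-colouring of $S'$ with overlap $r$, only vertices of $Y_1$ share colours with $X$, so $r\leq r_1$. Also $C$ avoids all $p+q-r$ colours on $X\cup Y$, so $r\geq r_0$. Conversely, for $r_0\leq r\leq r_1$, give $r$ vertices of $Y_1$ colours used on $X$ and repeat no other colour. This uses at most $k$ colours.

Replace each proper strip $S$ by $S'$. The result is a line graph $L(H)$ with $\Delta(H)<k$, and Lemma \ref{lem:replace} gives $\chi_f(L(H))\leq k$. By Theorem \ref{thm:gs} it is $k$-colourable. Using Lemmas \ref{lem:replace} and \ref{lem:overlap} to restore the strips, we obtain a $k$-colouring of $G$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{thm:chi}]
Suppose a composition $G$ of linear interval strips is not $k$-colourable and has no strong immersion of $K_{k+1}$. Then $k\geq 2$ and $\omega(G)\leq k$. Choose $G$ and its strips to minimize first the number of vertices and then the total number of edges in the strips. Every proper induced subgraph of $G$ is then $k$-colourable. By Lemmas \ref{lem:fractional} and \ref{lem:round}, some hub or some clique of a strip has size $k$.

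Suppose a hub $Q$ has size $k$, and let $q\in Q$. If $q$ forms a trivial strip, then $Y_q$ lies in a hub. Otherwise $Y_q$ consists of neighbours of $q$ in its strip, all on the same side of $q$. In both cases $q$ is simple, so Lemma \ref{lem:clique}(a) gives a contradiction.

Hence some proper strip $(S,X,Y)$ has a clique $Q$ of size $k$ contained in no hub. Let $s$ and $t$ be its first and last vertices. Since $\omega(G)\leq k$, the clique $Q$ is the whole interval from $s$ to $t$, and no larger interval containing it is a clique of $S$. Also $s\notin Y$ and $t\notin X$. Therefore $(S-st,X,Y)$ is a linear interval strip. Using it in place of $S$ gives either $G$ or $G-st$, and by minimality the result is $k$-colourable. So $G-st$ is $k$-colourable.

If $s\notin X$, then $Y_s$ consists of neighbours of $s$ preceding it in $S$. If $s\in X$, then $Y_s$ lies in the hub containing $X$. Thus $s$ is simple, and likewise so is $t$. Finally, let $v\notin Q$ be adjacent to $q\in Q$. If $vq\in E(S)$, then $v$ is adjacent to $s$ or $t$ according as it precedes or follows $Q$. Otherwise $v$ and $q$ share a hub, which also contains $s$ if $q\in X$, and $t$ if $q\in Y$. So $Y_q\subseteq Y_s\cup Y_t$, and Lemma \ref{lem:clique}(b) gives a contradiction.
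\end{proof}

\section{Circular interval graphs}\label{sec:circular}

A {\em circular interval graph} is given by finitely many points on a circle and a family of arcs. The points are the vertices, and two of them are adjacent when an arc of the family contains both. We first pass to a subgraph with a more regular form.

\begin{definition}
Let $\ell\geq w\geq 1$ be integers. In an {\em $(\ell,w)$-graph}, each vertex has a {\em position} in $\mathbb Z_\ell$, and distinct vertices are adjacent precisely if their positions are at circular distance less than $w$. A position may hold any number of vertices, including none.
\end{definition}

\begin{lemma}\label{lem:regular}
Every nonempty circular interval graph $G$ has a spanning subgraph that is an $(\ell,w)$-graph with $\lfloor \ell/w\rfloor\leq\alpha(G)$.
\end{lemma}

\begin{proof}
If $G$ is complete, take $\ell=w=1$. Otherwise number its vertices clockwise by the integers modulo $n$, and write $\alpha=\alpha(G)$. A {\em block} is a single integer, or an interval of integers for which the corresponding clockwise stretch of the circle lies in one arc. Blocks have fewer than $n$ elements. Let $f(i)$ be the largest $j$ such that $\{i,\ldots,j-1\}$ is a block. Then $f$ is nondecreasing, $i<f(i)<i+n$, and $f(i+n)=f(i)+n$.

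We have $f^{\alpha+1}(i)>i+n$ for every $i$. Otherwise no block would contain two consecutive terms of $i,f(i),\ldots,f^\alpha(i),i+n$, and the first $\alpha+1$ terms would represent a stable set.

The map induced by $f$ on $\mathbb Z_n$ has a cycle, say of length $\ell$. List the integers whose residues lie on this cycle as $\cdots<o_{-1}<o_0<o_1<\cdots$, so that $o_{t+\ell}=o_t+n$. On these integers $f$ is an increasing bijection. Hence there is a $w$ with $1\leq w<\ell$ such that $f(o_t)=o_{t+w}$ for all $t$. The previous paragraph gives $(\alpha+1)w>\ell$. Give position $t$ to the vertices $o_t,\ldots,o_{t+1}-1$. The vertices in any $w$ consecutive positions form a block, and hence a clique of $G$.
\end{proof}

\subsection{Shortening the circle}

The operation below is a form of the clique reduction of Lov\'asz and Plummer \cite{lp}. If we apply it to the fullest set of $w$ consecutive positions, the deleted edges suffice to route all the new ones.

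\begin{lemma}\label{lem:circle}
An $(\ell,w)$-graph $G$ with more than $k\lfloor\ell/w\rfloor$ vertices contains a strong immersion of $K_{k+1}$.
\end{lemma}

\begin{proof}
We use induction on $\lfloor\ell/w\rfloor$. If $\ell<2w$ then $G$ is complete, so assume $\ell\geq 2w$. Choose $w$ consecutive positions holding as many vertices as possible. We may assume they are $-w+1,\ldots,0$, and that the clique $Q$ they hold has at most $k$ vertices.

The other vertices have positions $1,\ldots,\ell-w$. Reading these modulo $\ell-w$ defines an $(\ell-w,w)$-graph $G'$ on $V(G)\setminus Q$. By induction $G'$ contains a strong immersion of $K_{k+1}$, so it suffices to find a strong immersion of $G'$ in $G$.

Edges of $G'$ that belong to $G$ represent themselves. Every other edge joins a vertex $u$ in position $j$ to a vertex $v$ in position $\ell-w-i$, where
$$j\geq 1,\qquad i\geq 0,\qquad i+j<w.$$
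From now on we read positions modulo $\ell$, so $v$ has position $-w-i$.

For $1\leq j<w$, shifting our $w$ chosen positions forward by $j$ cannot increase the number of vertices they hold. So positions $1,\ldots,j$ hold at most as many vertices as positions $-w+1,\ldots,j-w$. By Hall's theorem there is an injection $u\mapsto u^-$ from the vertices in positions $1,\ldots,w-1$ into $Q$, taking each vertex in position $j$ to one in position at most $j-w$. Shifting backward gives in the same way an injection $v\mapsto v^+$ into $Q$, taking each vertex in position $-w-i$, for $0\leq i\leq w-2$, to one in position at least $-i$.

Represent the new edge $uv$ by the path
$$u,\ v^+,\ u^-,\ v.$$
Its first and last edges exist because their ends are at distance at most $i+j<w$. Since $j-w<-i$, the vertex $u^-$ lies strictly before $v^+$ in $Q$. So the middle edge exists, and it determines $u^-$ and $v^+$, and hence $u$ and $v$. By injectivity, the first edge also determines $u$ and $v$, as does the last. A first edge cannot be the last edge of another path, since its ends would then be at distance less than $w$ in both directions around a circle of length at least $2w$. The paths are therefore edge-disjoint. All their edges meet $Q$ and all their internal vertices lie in $Q$, so we have a strong immersion of $G'$.
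\end{proof}

\subsection{Quasi-line graphs}

Two disjoint cliques $A,B$ form a {\em nonlinear homogeneous pair} if $A\cup B$ contains an induced $4$-cycle, and every other vertex is complete or anticomplete to $A$, and complete or anticomplete to $B$. We count the empty set as a clique cutset of a disconnected graph. We use Chudnovsky and Seymour's structure theorem \cite{cs}, in the form stated in \cite[Section 3.1]{ckps}.

\begin{theorem}\label{thm:structure}
A quasi-line graph with neither a clique cutset nor a nonlinear homogeneous pair is a circular interval graph or a composition of linear interval strips.
\end{theorem}

We also use a special case of a lemma of King and Reed \cite[Lemma 2.3]{kr15}.

\begin{lemma}\label{lem:pair}
If $(A,B)$ is a nonlinear homogeneous pair in a quasi-line graph $G$, then we can delete a nonempty set of edges between $A$ and $B$ to obtain a quasi-line graph $G'$ with $\chi(G')=\chi(G)$.
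\end{lemma}

Here $\alpha(G')=\alpha(G)$ as well. Indeed, if a stable set of $G'$ meets both $A$ and $B$, we can replace those two vertices by a pair that is already nonadjacent in $G$.

\begin{proof}[Proof of Theorem \ref{thm:alpha}]
Suppose a quasi-line graph $G$ has more than $k\alpha(G)$ vertices and no strong immersion of $K_{k+1}$. Choose $G$ with as few vertices as possible, and then as few edges as possible. By Lemma \ref{lem:pair} it has no nonlinear homogeneous pair.

Suppose $V(G)$ is partitioned into a clique $C$ and nonempty sets $A,B$ with no edges between $A$ and $B$. Let $C_1$ consist of the vertices $c\in C$ with $\alpha(G[A\cup\{c\}])=\alpha(G[A])$, and put $C_2=C\setminus C_1$. Then $\alpha(G[A\cup C_1])=\alpha(G[A])$. Each vertex of $C_2$ is anticomplete to some maximum stable set of $G[A]$, so
$$\alpha(G)\geq\alpha(G[A\cup C_1])+\alpha(G[B\cup C_2]).$$
Applying minimality to these two subgraphs gives $|V(G)|\leq k\alpha(G)$, a contradiction. So $G$ has no clique cutset, and Theorem \ref{thm:structure} applies.

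Lemmas \ref{lem:regular} and \ref{lem:circle} show that $G$ is not a circular interval graph. Since $\chi_f(G)\geq |V(G)|/\alpha(G)>k$, Lemma \ref{lem:fractional} shows that it is not a composition of linear interval strips. This contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rest}]
Take a quasi-line counterexample with as few vertices as possible, and then as few edges as possible. It is vertex-critical, so it has no clique cutset, and by Lemma \ref{lem:pair} it has no nonlinear homogeneous pair. Theorems \ref{thm:structure} and \ref{thm:chi} show that it is a circular interval graph, and Theorem \ref{thm:alpha} gives the inequality.
\end{proof}

\section{Conclusion}

Conjecture \ref{con:chi} remains open for the graphs in Corollary \ref{cor:rest}. Stable set polytopes of circular interval graphs can have facets with two different nonzero coefficients \cite{eosv}, so counting vertices does not always detect their chromatic number. A weighted form of Lemma \ref{lem:circle} would be a natural next step. It would also be interesting to extend Theorem \ref{thm:alpha} to claw-free graphs, where the case $\alpha=2$ is supplied by \cite{dw}.

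\begin{thebibliography}{99}

\bibitem{al} F.~N. Abu-Khzam and M.~A. Langston. Graph coloring and the immersion order. In {\em Computing and Combinatorics}, LNCS 2697, 394--403. Springer, 2003.

\bibitem{bqsz} S.~Bustamante, D.~A. Quiroz, M.~Stein, and J.~Zamora. Clique immersions and independence number. {\em European J. Combin.} 106 (2022), 103550.

\bibitem{cjz} G.~Chen, G.~Jing, and W.~Zang. Proof of the Goldberg--Seymour conjecture on edge-colorings of multigraphs. {\em J. Comb. Optim.} (2025). arXiv:1901.10316.

\bibitem{cf} M.~Chudnovsky and A.~O. Fradkin. Hadwiger's conjecture for quasi-line graphs. {\em J. Graph Theory} 59 (2008), 17--33.

\bibitem{ckps} M.~Chudnovsky, A.~D. King, M.~Plumettaz, and P.~Seymour. A local strengthening of Reed's $\omega$, $\Delta$, $\chi$ conjecture for quasi-line graphs. {\em SIAM J. Discrete Math.} 27 (2013), 95--108. arXiv:1109.2112.

\bibitem{cs} M.~Chudnovsky and P.~Seymour. The structure of claw-free graphs. In {\em Surveys in Combinatorics 2005}, 153--171. Cambridge University Press, 2005.

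\bibitem{dahlke} J.~C. Dahlke. The Abu-Khzam--Langston conjecture for graphs with $\alpha(G)=2$. arXiv:2605.28159, 2026.

\bibitem{dw} Z.~Deng and C.~Wu. Strong complete immersions in graphs with independence number two. arXiv:2611.00956, 2026.

\bibitem{edmonds} J.~Edmonds. Maximum matching and a polyhedron with $0,1$-vertices. {\em J. Res. Nat. Bur. Standards} 69B (1965), 125--130.

\bibitem{eosv} F.~Eisenbrand, G.~Oriolo, G.~Stauffer, and P.~Ventura. The stable set polytope of quasi-line graphs. {\em Combinatorica} 28 (2008), 45--67.

\bibitem{gh} R.~E. Gomory and T.~C. Hu. Multi-terminal network flows. {\em J. Soc. Indust. Appl. Math.} 9 (1961), 551--570.

\bibitem{gm} M.~Guyer and J.~McDonald. On clique immersions in line graphs. {\em Discrete Math.} 343 (2020). arXiv:1909.07964.

\bibitem{jqt} A.~Jim\'enez, D.~A. Quiroz, and C.~Thraves Caro. Totally odd immersions in line graphs. {\em Discrete Math.} 347 (2024).

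\bibitem{kr13} A.~D. King and B.~A. Reed. Asymptotics of the chromatic number for quasi-line graphs. {\em J. Graph Theory} 73 (2013), 327--341.

\bibitem{kr15} A.~D. King and B.~A. Reed. Claw-free graphs, skeletal graphs, and a stronger conjecture on $\omega$, $\Delta$, and $\chi$. {\em J. Graph Theory} 78 (2015), 157--194. arXiv:1212.3036.

\bibitem{lm} F.~Lescure and H.~Meyniel. On a problem upon configurations contained in graphs with given chromatic number. {\em Ann. Discrete Math.} 41 (1989), 325--331.

\bibitem{lp} L.~Lov\'asz and M.~D. Plummer. {\em Matching Theory}. North-Holland, 1986.

\bibitem{mader} W.~Mader. Ein Extremalproblem des Zusammenhangs von Graphen. {\em Math. Z.} 131 (1973), 223--231.

\bibitem{openai} OpenAI. A counterexample to Hadwiger's conjecture. Preprint, github.com/openai/math, 2026.

\bibitem{rs} B.~Reed and P.~Seymour. Hadwiger's conjecture for line graphs. {\em European J. Combin.} 25 (2004), 873--876.

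\bibitem{thomassen} C.~Thomassen. Haj\'os' conjecture for line graphs. {\em J. Combin. Theory Ser. B} 97 (2007), 156--157.

\end{thebibliography}
\end{document}
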